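# A short proof of the Szőnyi–Weiner stability theorem for $k$ mod $p$ multisets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szőnyi and Weiner proved that a multiset of $\mathrm{PG}(2,q)$ meeting almost every line in $k$ mod $p$ points can be repaired by changing few points. Equivalently, small weight words in the code of the plane are linear combinations of few lines. We give a short, self-contained proof that uses one power sum, one dimension count and the pigeonhole principle. The proof also removes the lower bounds on $q$. For $q=p^2$ it extends the range from about $p^3/2$ to the sharp bound $p^3+1$.

## 1. Known results and what is new

Let $q=p^h$ with $p$ prime, and put
$$r=\lfloor\sqrt q\rfloor,\qquad W=(r+1)(q+1-r).$$
Let $\mathcal M$ be a multiset of points of $\mathrm{PG}(2,q)$ and let $k$ be an integer. Call a line *bad* if it does not meet $\mathcal M$ in $k$ mod $p$ points, counted with multiplicity. Let $\delta$ be the number of bad lines. Szőnyi and Weiner [9, Theorems 1.1 and 1.2] proved the following.

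* **Blocking.** If $q>17$ and $\delta<\sqrt{q/2}\,(q+1)$, then some set of $\lceil\delta/(q+1)\rceil$ points meets every bad line.
* **Stability.** Let $q>27$. Suppose that $h>2$ and $\delta<W$, or that $h=2$ and $\delta<\frac{(p-1)(p-4)(p^2+1)}{2p-1}$. Then one can change the multiplicities of exactly $\lceil\delta/(q+1)\rceil$ points so that no bad line remains.

These results extend their work on sets of even type [8]. The later papers [1, 2] quote the stability theorem, in its coding form, with the same bounds. I know of no other proof and no improvement of these bounds.

We work in the dual form. A *codeword* is an $\mathbb F_p$-linear combination of the characteristic functions $\chi_\ell$ of the lines of $\mathrm{PG}(2,q)$. Its *support* is the set of points where it is nonzero, and its *weight* is the size of the support.

**Theorem.** *Let $q$ be any prime power, and let $c$ be a codeword of weight $w<W$.*

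*(a) The support of $c$ is covered by $\lceil w/(q+1)\rceil$ lines.*

*(b) If $c$ takes at most $\sqrt q$ distinct values, then $c$ is a linear combination, with nonzero coefficients, of exactly $\lceil w/(q+1)\rceil$ distinct lines.*

The hypothesis of (b) always holds when $q$ is not prime, because then $p\le\sqrt q$.

**Corollary.** *If $\delta<W$, the blocking conclusion holds for every $q$, and the stability conclusion holds for every non-prime $q$.*

This contains both results above. For $q>17$ we have
$$W>\sqrt q\,(q+1-\sqrt q)>\tfrac34\sqrt q\,(q+1)>\sqrt{q/2}\,(q+1).$$
For $q=p^2>27$ we have $W=p^3+1$, whereas the earlier bound is less than $p(p^2+1)/2$.

**What makes the proof simpler.** The proof in [9] starts from a resultant-type theorem, imported from [8, 10], on the greatest common divisors of specialisations of two bivariate polynomials. It deduces that a line with $s$ points of the support forces $w\ge s(q+1-s)$. The sharper bound $w\ge s(q+2-s)$ is obtained only when a suitable second line exists. Reaching $W$ then takes discriminant estimates, an iterative repair procedure, and two further case analyses [9, Proposition 3.4 and Theorem 3.6].

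The main new step here is Lemma 2, which proves $w\ge s(q+2-s)$ for *every* line by counting unknowns in a linear system. With this exact inequality, a single count shows that every point of the support lies on a line almost contained in the support. The gcd theorem, the estimates, the iteration and the case analyses are no longer needed. Sections 2 and 3 contain the whole proof and rely on no cited result.

**Credit for ideas.** The division of lines into short and long ones, and the pigeonhole step, come from [8, 9]. The orthogonality relation (1) below is classical [6]. Using a polynomial that vanishes at all points but one is a standard device; see [4]. In geometric language, Lemma 1 says that supports have the Cayley–Bacharach property. Couvreur [5] studies dual evaluation codes from this viewpoint, and bounds of the shape $s(q+2-s)$ occur in the work of Ellia and Peskine [7] on plane point sets.

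## 2. Two lemmas

A *form* is a homogeneous polynomial in $\mathbb F_q[X,Y,Z]$. In this section $c$ is any codeword, $S$ is its support, and $w=|S|$.

**Lemma 1.** *If a form $G$ of degree $d$ is nonzero at exactly $N$ points of $S$, then $N=0$ or $N\ge q+1-d$.*

*Proof.* A form $F$ of degree $q-1$ has a well-defined value at each projective point, since $\lambda^{q-1}=1$ for $\lambda\in\mathbb F_q^*$. If the line $\ell$ is spanned by the vectors $u,v$, then
$$(q-1)\sum_{P\in\ell}F(P)=\sum_{x,y\in\mathbb F_q}F(xu+yv)=0.$$
The last sum vanishes because each monomial $x^iy^j$ with $i+j=q-1$ has an exponent less than $q-1$, and $\sum_{x\in\mathbb F_q}x^i=0$ for $0\le i<q-1$. By linearity,
$$\sum_P c(P)F(P)=0. \tag{1}$$

Suppose that $1\le N\le q-d$, and fix one of the $N$ points, say $Q$. Since $N-1\le q-1-d$, we can choose $q-1-d$ lines, repetitions allowed, that miss $Q$ and cover the other $N-1$ points. Multiply $G$ by their linear forms. The product has degree $q-1$ and is nonzero at exactly one point of $S$, contradicting (1). ∎

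**Lemma 2.** *If a line contains exactly $s$ points of $S$, then $w\ge s(q+2-s)$.*

*Proof.* This is trivial for $s=0$ and $s=q+1$. Otherwise, choose coordinates so that the line is $Z=0$ and $(0:1:0)\notin S$. The line then meets $S$ in distinct points $P_i=(1:m_i:0)$, for $1\le i\le s$. Consider the $s(q+1-s)$ forms
$$u_{ij}=(Y-m_1X)\cdots(Y-m_iX)\,X^j,\qquad 0\le i\le s-1,\quad 0\le j\le q-s.$$
The form $u_{ij}$ has degree $i+j$. It vanishes at $P_1,\dots,P_i$ but not at $P_{i+1}$.

Suppose that $w<s(q+2-s)$. Then fewer than $s(q+1-s)$ points of $S$ lie off the line. So there are $a_{ij}\in\mathbb F_q$, not all zero, with
$$\sum_{i,j}a_{ij}\,u_{ij}(x,y)=0\qquad\text{for all }(x:y:1)\in S.$$
Among the pairs $(i,j)$ with $a_{ij}\ne0$, let $d$ be the largest value of $i+j$. Among those attaining $d$, let $(i_0,j_0)$ have the smallest $i$. The form
$$G=\sum_{i+j\le d}a_{ij}\,u_{ij}\,Z^{d-i-j}$$
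has degree $d$ and vanishes at all points of $S$ off the line.

On the line, only the terms with $i+j=d$ survive. One of them has $i=i_0$ and the others have $i>i_0$. Hence $G$ vanishes at $P_1,\dots,P_{i_0}$ but not at $P_{i_0+1}$. Since $j_0\le q-s$, the number $N$ of points of $S$ where $G$ is nonzero satisfies
$$1\le N\le s-i_0\le q-j_0-i_0=q-d.$$
This contradicts Lemma 1. ∎

## 3. Proof of the Theorem and the Corollary

Let $c$ have support $S$ and weight $w<W$. We may assume $c\neq0$. Put $m=q+2-r$, and call a line *long* if it contains at least $m$ points of $S$. From the identity $x(q+2-x)-W=(x-r-1)(m-1-x)$ we get, for integers $x$,
$$x(q+2-x)\le w\quad\Longrightarrow\quad x\le r\ \text{ or }\ x\ge m. \tag{2}$$

**Step 1: every point of $S$ lies on a long line.** Let $P\in S$, and let $s$ be the largest number of points of $S$ on a line through $P$. Lemma 2 and a count over the $q+1$ lines through $P$ give
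$$s(q+2-s)\le w\le 1+(q+1)(s-1).$$
Comparing the outer terms gives $s(s-1)\ge q$. Thus $s>r$, and so $s\ge m$ by (2).

**Step 2: proof of (a).** Let $\ell_1,\dots,\ell_t$ be a minimal family of long lines covering $S$. Call a point of $\ell_i$ *private* if it lies on no other $\ell_j$. Lemma 1, applied to the product of the linear forms of the other $t-1$ lines, gives:

> $(*)$ A codeword supported on $\ell_1\cup\dots\cup\ell_t$ is nonzero at none, or at $q+2-t$ or more, of the private points of $\ell_i$.

By minimality, each $\ell_i$ has a private point in $S$. Therefore
$$t(q+2-t)\le w\le t(q+1). \tag{3}$$

If $t\ge m$, the first $m$ lines would already give
$$w\ge m+(m-1)+\dots+1>\tfrac12(m+2)(m-1)\ge (r+1)(m-1)=W,$$
where we used $m\ge r^2+2-r\ge2r$. So $t<m$, and (2) gives $t\le r$. The two bounds in (3) now differ by $t(t-1)<q+1$. Hence $t=\lceil w/(q+1)\rceil$.

**Step 3: proof of (b).** Suppose that $c$ takes at most $\sqrt q$ values. Since $t\le\sqrt q$, on each $\ell_i$ it takes some value $\lambda_i$ at least $t$ times. The codeword $c-\lambda_i\chi_{\ell_i}$ is then nonzero at no more than $q+1-t$ points of $\ell_i$. By $(*)$, $c$ equals $\lambda_i$ at every private point of $\ell_i$. In particular $\lambda_i\ne0$.

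It follows that $c-\sum_i\lambda_i\chi_{\ell_i}$ is supported on the intersection points of the lines, of which there are at most $\binom t2\le q$. By Lemma 1 with $G=1$, this codeword is zero. ∎

**Proof of the Corollary.** Let $\mu(P)$ be the multiplicity of $P$ in $\mathcal M$. Each line has $q+1\equiv1\pmod p$ points, so in $\mathbb F_p$
$$c(\ell):=\Big(\sum_{P\in\ell}\mu(P)\Big)-k=\sum_{P\in\ell}\big(\mu(P)-k\big).$$
Thus $c$ is a codeword of the dual plane, and its support consists of the $\delta$ bad lines. Put $t=\lceil\delta/(q+1)\rceil$. Part (a) gives $t$ points that meet all bad lines.

If $q$ is not prime, part (b) gives distinct points $P_1,\dots,P_t$ and nonzero $\lambda_i\in\mathbb F_p$ such that $c(\ell)=\sum_{i:\,P_i\in\ell}\lambda_i$ for every line $\ell$. Changing the multiplicity of each $P_i$ by $-\lambda_i$ mod $p$ leaves no bad line. ∎

## 4. Sharpness and further consequences

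**The bound is sharp for every square $q$.** Let $q=r^2$. The characteristic function of a Hermitian curve is a codeword [3], and its weight is $r^3+1=W$. A line meets the curve in at most $r+1$ points. Covering it therefore takes at least $q+1-r$ lines, which is more than $\lceil W/(q+1)\rceil=r$. So both parts of the Theorem fail at $w=W$. This example was known to show sharpness for even $h\ge4$ [1, 2]; it now does so for $h=2$ as well.

**The variants in [9].** Part (b) applies to $\{0,1\}$-valued codewords whenever $q\ge4$, which gives [9, Theorem 4.4]. Moreover, Step 3 only needs some value to occur $t$ times on each $\ell_i$. The conditional result [9, Theorem 3.6] assumes that some value occurs more than $2w/(q+1)+5$ times on every line with more than $q/2$ points of $S$. This assumption is stronger, so that result follows too.

**Prime order.** Define $e$ on $\mathrm{PG}(2,p)$, for $p\ge5$, by
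$$e(1:0:z)=e(0:1:z)=e(1:1:-z)=z,$$
and $e=0$ elsewhere. Bagchi, and independently De Boeck and Vandendriessche, showed that $e$ is a codeword of weight $3p-3$ that is not a combination of three lines (see [1, 2]). So the hypothesis of (b) cannot be dropped in general. Using the fact that $e$ is a codeword, we also recover the classification in [9, Theorem 4.8 and Corollary 4.10]:

*If $q=p\ge11$ and $w<4p-8$, then $c$ is a combination of at most three lines or, in suitable coordinates, of $e$ and the three lines supporting $e$.*

Indeed, $w<4(p-2)\le W$, so (3) and $t\le r$ give $t\le3$. Take three distinct lines $\ell_1,\ell_2,\ell_3$ covering $S$, and note that $(*)$ holds for any family of distinct lines.

* If they are not concurrent, $\ell_1$ has $p-1$ private points. Subtract a multiple of $\chi_{\ell_1}$ to make $c$ vanish at one of them.
* If they are concurrent, choose coordinates so that they support $e$. Now $\ell_1$ has $p$ private points. Subtract a combination of $\chi_{\ell_1}$ and $e$ to make $c$ vanish at two of them.

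In both cases $(*)$ shows that the remainder is supported on $\ell_2\cup\ell_3$. Subtract multiples of $\chi_{\ell_2}$ and $\chi_{\ell_3}$ to make it vanish at one point of each line other than $\ell_2\cap\ell_3$. By $(*)$ for these two lines, what is left is supported on $\ell_2\cap\ell_3$. It is therefore zero by Lemma 1. For $p\ge37$, the classification is carried to larger weights in [2].
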